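\documentclass{article}
\usepackage{amsmath,amssymb,mathtools,amsthm,enumitem,geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{remarks*}{Remarks}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\ee}{\varepsilon}
\newcommand{\mob}{\mathrm m}
\newcommand{\T}{\mathcal T}
\newcommand{\St}{\mathcal S}
\newcommand{\sss}{\mathsf s}
\newcommand{\step}[2]{\smallskip\noindent\textit{Step #1: #2.}}
\DeclareMathOperator{\diver}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Per}{Per}
\DeclareMathOperator{\med}{med}
\DeclareMathOperator{\osc}{osc}

\title{Sharp rates of convergence for drift-diffusion equations\\ with saturation}
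\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine how fast solutions of $\partial_t\rho=\diver(\mob(\rho)\nabla(U'(\rho)+V))$ reach equilibrium when the mobility vanishes at zero and at a maximal density, the diffusion is degenerate, and $V$ is a generic smooth potential. No convexity of $V$ or concavity of $\mob$ is assumed. The answer depends on finitely many critical points of $V$, which we call spill points. Every weak solution converges at an explicit algebraic rate, with a constant independent of the solution, and the rate is attained on an open set of initial data. The convergence is exponential if the free boundary of the limit avoids the spill points. As a consequence, all solutions converge exponentially if and only if the mass determines the steady state. The results also apply without saturation. For the porous medium equation with exponent $m$ and a confining potential with several wells, the sharp rate is $t^{-\theta}$ with $\theta=2(m-1)/((d-2)(m-1)+2)$.

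\smallskip
\noindent\textbf{Keywords:} Saturation, degenerate diffusion, non-convex potential, rate of convergence, entropy method, free boundary, Morse theory.

\smallskip
\noindent\textbf{MSC:} 35B40, 35K65, 35K55, 35Q84, 26D10.
\end{abstract}

\section{Introduction}

Models of populations with volume filling \cite{PH,BCH} lead to continuity equations whose mobility vanishes at a maximal density $\alpha$. We study the large-time behaviour of
\begin{equation}\tag{P}\label{P}
\begin{dcases}
\partial_t\rho=\diver\big(\mob(\rho)\nabla(U'(\rho)+V)\big)&\text{in }(0,\infty)\times\Omega,\\
\mob(\rho)\nabla(U'(\rho)+V)\cdot\nu=0&\text{on }(0,\infty)\times\partial\Omega,
\end{dcases}
\end{equation}
where $\Omega\subset\R^d$ is smooth, bounded and connected. Densities belong to $\mathcal A=\{\rho\in L^1(\Omega):0\le\rho\le\alpha\}$. We write $f\asymp g$ if $f/g$ lies between two positive constants, and we make the following assumptions.
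\begin{enumerate}[label=(H$_{\arabic*}$)]
\item\label{H1} $\mob\in C^1([0,\alpha])$ and $\mob(s)\asymp s(\alpha-s)$.
\item\label{H2} $U\in C^3((0,\alpha))$ and $U''(s)\asymp s^{m_0-2}(\alpha-s)^{m_1-2}$ for some $m_0,m_1>1$. If $d=1$, we also require $m_0,m_1<3$. We normalise $U'(0)=0$ and put $P=U'(\alpha)$.
\item\label{H3} $V\in C^\infty(\overline\Omega)$ is a Morse function: $\nabla V\ne0$ on $\partial\Omega$, and all critical points of $V$ and of $V|_{\partial\Omega}$ are non-degenerate. We denote by $\mathcal C$ the finite set of all these points. If $d=1$, it includes both endpoints.
\item\label{H4} No two values of $V$ on $\mathcal C$ differ by exactly $P$.
\end{enumerate}
The standard example is $\mob(s)=s(1-s)$ and $U(s)=s^m/(m-1)$, for which $m_0=m$ and $m_1=2$. Conditions \ref{H3} and \ref{H4} hold for an open dense set of potentials.

For linear mobility and uniformly convex $V$, entropy methods give exponential convergence to the minimiser of the free energy \cite{CT,Otto,CJMTU}. The free boundary also converges exponentially \cite{KL}. For non-convex $V$, Bertsch and Hilhorst \cite{BH} proved convergence to one of a continuum of steady states, without a rate.

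The saturated problem was analysed by Carrillo, Fern\'andez-Jim\'enez and G\'omez-Castro \cite{CFG}. They constructed a semigroup of weak solutions and proved that each orbit converges in $L^1$. They also found non-minimising steady states with large basins of attraction, and observed exponential decay in a numerical example. Alamri \cite{Al} upgraded the convergence to the uniform norm for a class of non-linearities, and Fern\'andez-Jim\'enez \cite{FJ} extended the theory to $\R^d$. None of these three works proves a rate of convergence in time.

The usual methods meet two obstacles. With a non-linear mobility, the potential energy is in general not geodesically convex \cite{CLSS}. Moreover, the dissipation vanishes at steady states of equal mass and different energy, so it cannot control the distance to the minimiser.

\subparagraph{Main analytical results}
We show that the rate is governed by the saddle points of $V$ over which mass can leak. Suppose that a well is filled to a height $h$ above such a saddle. The mass leaves through a neck of diameter $\sqrt h$, where the density is of order $h^{1/(m_0-1)}$ and the velocity is of order $\sqrt h$. This suggests
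\[
\frac{dh}{dt}\approx-h^{\gamma},\qquad\gamma=\frac d2+\frac1{m_0-1},
\]
and hence a decay like $t^{-1/(\gamma-1)}$. The same happens to the vacancies $\alpha-\rho$, and at critical points on the boundary, where $d$ is replaced by $d+1$. We prove that this rate bounds the convergence of all weak solutions (Theorem \ref{thm:uniform}), that convergence is exponential when no such neck is present in the limit (Theorem \ref{thm:limit}), and that each neck produces the predicted rate on an open set of data (Theorem \ref{thm:sharp}). To our knowledge, the sharp algebraic rate is new even for the porous medium equation with a double-well potential.

The proofs use no regularity theory. We identify $\rho$ with the subgraph of $\xi=U'(\rho)+V$ and control the dissipation separately at each level of $\xi$. This is the viewpoint of kinetic formulations \cite{CP} and adapted entropies \cite{AP}; entropies built from functions of $\xi$ are also studied in \cite{ACM}. We then bound the distance to the \emph{set} of steady states by a weighted perimeter of the level sets, plus one term for each neck. Here we draw on the level-set method of Maz'ya \cite{Ma} and on Hardy--Poincar\'e inequalities with distance weights \cite{BS}. The reduction to a graph of connected components recalls \cite{FW}. The neck estimate is a degenerate counterpart of the capacity estimates behind the Eyring--Kramers law \cite{BEGK}. Escape over a barrier under non-linear diffusion was studied formally in \cite{LAB}.

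\subparagraph{Open problems}
We do not identify the constant in the algebraic asymptotics. We do not treat degenerate critical points, mobilities vanishing at a non-linear rate, or the case $d=1$ with $\max\{m_0,m_1\}\ge3$. An aggregation term would destroy the entropy structure used here.

\subparagraph{Structure of the paper}
Section \ref{sec:main} states the results. Section \ref{sec:entropy} contains the entropy identity, and Section \ref{sec:geometry} the geometric tools. We prove the algebraic upper bounds in Section \ref{sec:upper}, exponential convergence in Section \ref{sec:exp}, and the lower bound in Section \ref{sec:lower}. The corollaries are proved in Section \ref{sec:cor}.

\section{Main results}\label{sec:main}

\subsection{Notions of solution. Ponds and spill points}

Let $\Phi'=\mob U''$, and write $\|\cdot\|$ for the norm of $L^1(\Omega)$.

\begin{definition}
A \emph{weak solution} of \eqref{P} is a curve $\rho\in C([0,\infty);L^1(\Omega))$ in $\mathcal A$ such that $\Phi(\rho)\in L^2_{loc}([0,\infty);H^1(\Omega))$ and, in the sense of distributions in time,
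\[
\frac d{dt}\int_\Omega\rho_t\varphi=-\int_\Omega\big(\nabla\Phi(\rho_t)+\mob(\rho_t)\nabla V\big)\cdot\nabla\varphi\qquad\text{for all }\varphi\in H^1(\Omega).
\]
A \emph{steady state} is a weak solution independent of time. We denote the set of steady states by $\St$.
\end{definition}

Weak solutions exist for every datum in $\mathcal A$ \cite{CFG}. Our estimates hold for all of them, and we do not use uniqueness.

Topological notions are relative to $\overline\Omega$ throughout. For $z\in\R$ let
\[
\Sigma_z=\{x\in\overline\Omega:\ z-P<V(x)<z\}.
\]
We show in Lemma \ref{lem:steady} that every $\sigma\in\St$ is continuous, and that $U'(\sigma)+V$ equals a constant $z$ on each connected component $A$ of $\{0<\sigma<\alpha\}$. The set $A$ is then a component of $\Sigma_z$. We call it a \emph{pond of $\sigma$ at level $z$}.

\begin{definition}
A \emph{spill point} is a pair $\sss=(x_*,z_*)$ such that $x_*$ lies in the closures of two different components of $\Sigma_{z_*}$. We say that these components, at level $z_*$, \emph{touch} $\sss$. Necessarily $x_*\in\mathcal C$, and $z_*$ equals $V(x_*)$ (a \emph{floor} spill point) or $V(x_*)+P$ (a \emph{roof} spill point). Its \emph{exponent} is
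\[
\gamma(\sss)=\frac n2+\frac1{m_i-1}.
\]
Here $n=d$ if $x_*\in\Omega$ and $n=d+1$ if $x_*\in\partial\Omega$, while $i=0$ on the floor and $i=1$ on the roof.
\end{definition}

There are finitely many spill points, and their exponents exceed $1$ by \ref{H2}.

\subsection{Rates of convergence}

We assume \ref{H1}--\ref{H4} in the next three theorems and in Corollary \ref{cor:dichotomy}.

\begin{theorem}[Uniform rate]\label{thm:uniform}
Every weak solution converges in $L^1(\Omega)$ to a steady state $\rho_\infty$. If $\Gamma$ is the largest exponent of a spill point, then
\[
\|\rho_t-\rho_\infty\|\le C(1+t)^{-\frac1{\Gamma-1}}\qquad\text{for all }t\ge0.
\]
If there are no spill points, the right-hand side can be replaced by $Ce^{-c\sqrt t}$. The constants $C,c>0$ do not depend on the solution.
\end{theorem}

\begin{theorem}[Rate in terms of the limit]\label{thm:limit}
For each $\sigma\in\St$ there are $C_\sigma,\lambda_\sigma>0$ such that the following holds for every weak solution with $\rho_\infty=\sigma$.
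\begin{enumerate}[label=\rm\roman*)]
\item If no pond of $\sigma$ touches a spill point, then $\|\rho_t-\sigma\|\le C_\sigma e^{-\lambda_\sigma t}$.
\item Otherwise $\|\rho_t-\sigma\|\le C_\sigma(1+t)^{-1/(\Gamma_\sigma-1)}$, where $\Gamma_\sigma$ is the largest exponent of a spill point touched by a pond of $\sigma$.
\end{enumerate}
\end{theorem}

\begin{theorem}[Sharpness]\label{thm:sharp}
Let $A$ be a component of $\Sigma_{z_*}$ that touches a spill point, and let $\gamma$ be the smallest exponent of the spill points it touches. There is a non-empty set $\mathcal O\subset\mathcal A$, relatively open in $L^1$, such that every weak solution with $\rho_0\in\mathcal O$ satisfies
\[
\|\rho_t-\rho_\infty\|\asymp(1+t)^{-\frac1{\gamma-1}}\qquad\text{for all }t\ge0.
\]
\end{theorem}

In particular, if $V$ is injective on $\mathcal C$, the exponent in Theorem \ref{thm:uniform} is attained on an open set of data.

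\subsection{Consequences}

\begin{corollary}\label{cor:dichotomy}
The following are equivalent:
\begin{enumerate}[label=\rm\roman*)]
\item there are no spill points;
\item there is exactly one steady state of each mass in $[0,\alpha|\Omega|]$;
\item every weak solution converges exponentially fast in $L^1(\Omega)$.
\end{enumerate}
\end{corollary}

\begin{corollary}[Linear mobility]\label{cor:PME}
Let $m>1$, with $m<3$ if $d=1$. Let $V$ satisfy \ref{H3} and $\partial_\nu V>0$ on $\partial\Omega$. Consider weak solutions $0\le\rho\le M$ of
\[
\partial_t\rho=\Delta\rho^m+\diver(\rho\nabla V)
\]
with no-flux boundary condition. If $V$ has one local minimum, they converge exponentially fast. If $V$ has at least two, then
\[
\|\rho_t-\rho_\infty\|\le C_M(1+t)^{-\theta},\qquad\theta=\frac{2(m-1)}{(d-2)(m-1)+2},
\]
and for large $M$ there are solutions satisfying the reverse inequality with another constant.
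\end{corollary}

\begin{remarks*}
With saturation, convexity of $V$ does not guarantee an exponential rate. Take $\mob(s)=s(1-s)$, $U(s)=s^2$ and $V(x)=10x^2$, as in the first numerical experiment of \cite{CFG}, and let $\Omega=(-1,1)$. Then $(0,P)$ is a roof spill point with exponent $3/2$. Hence an open set of data converges exactly like $t^{-2}$. By Theorem \ref{thm:limit}, the rate is exponential unless a pond of the limit reaches saturation precisely at $x=0$.

If $d\ge2$ and $D^2V>0$, there are no interior spill points. Every limit that vanishes near $\partial\Omega$ is then approached exponentially fast.
\end{remarks*}

\section{Dissipation level by level}\label{sec:entropy}

Let $a_i=1/(m_i-1)$, $\beta=(U')^{-1}:[0,P]\to[0,\alpha]$ and $k=\mob\circ\beta$. By \ref{H1} and \ref{H2},
\begin{equation}\label{eq:k}
\beta'(p)\asymp p^{a_0-1}(P-p)^{a_1-1},\qquad k(p)\asymp p(P-p)\beta'(p),\qquad|k'|\le C\beta'.
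\end{equation}
We work in the layer
\[
\Sigma=\{(x,z)\in\overline\Omega\times\R:\ V(x)<z<V(x)+P\},
\]
whose slices are the sets $\Sigma_z$. Its \emph{floor} is $\{z=V\}$ and its \emph{roof} is $\{z=V+P\}$. On $\Sigma$, the functions $k$ and $\beta'$ are evaluated at $p=z-V(x)$. We put $d\mu_z=\beta'\,dx$ and $d\mu=d\mu_z\,dz$. For $\rho\in\mathcal A$ let
\[
\xi=\xi_\rho=U'(\rho)+V,\qquad E_\rho=\{(x,z)\in\Sigma:z<\xi(x)\}.
\]
Then $\|\rho-\sigma\|=\mu(E_\rho\triangle E_\sigma)$ for all $\rho,\sigma\in\mathcal A$.

The substitution $(\rho,V,z)\mapsto(\alpha-\rho,-V,P-z)$ preserves the class of problems. It exchanges floor and roof, and $E_\rho$ with its complement. We call it \emph{the symmetry}.

We say that $\rho\in\mathcal A$ is \emph{regular} if $\Phi(\rho)\in H^1(\Omega)$. This holds at almost every time along a weak solution. The flux $j=\nabla\Phi(\rho)+\mob(\rho)\nabla V$ then vanishes a.e.\ on $\{\rho=0\}\cup\{\rho=\alpha\}$, and elsewhere we set $\nabla\xi=j/\mob(\rho)$. An integral containing $k$ with no domain or measure indicated is taken in $x$ over $\{0<\rho<\alpha\}$, with all functions on $\Sigma$ evaluated at $(x,\xi(x))$.

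\begin{lemma}[Entropy identity]\label{lem:entropy}
Let $\rho$ be a weak solution, and let $\phi\in C^1(\Sigma)$ be bounded with bounded gradient. Then $\int k|\nabla\xi|^2$ is locally integrable in time, and
\begin{equation}\label{eq:entropy}
\frac d{dt}\int_{E_{\rho_t}}\phi\,d\mu=-\int k\big(\partial_z\phi\,|\nabla\xi|^2+\nabla_x\phi\cdot\nabla\xi\big).
\end{equation}
\end{lemma}

\begin{proof}
We use the chain rule of \cite{AL}: if $\psi(x,s)$ is a Lipschitz function of $(x,\Phi(s))$, then
\[
\frac d{dt}\int_\Omega\int_0^{\rho_t(x)}\psi(x,s)\,ds\,dx=-\int_\Omega j\cdot\nabla[\psi(x,\rho_t)].
\]
For $\psi$ non-decreasing in $s$, this follows by bounding the time increments of the left-hand integral from both sides by convexity. The general case follows by adding a large multiple of $\Phi(s)$ to $\psi$.

Let $p_\ee(s)$ be the projection of $U'(s)$ onto $[\ee,P-\ee]$, and take $\psi(x,s)=\phi(x,V(x)+p_\ee(s))$. Where $\ee<U'(\rho)<P-\ee$, the gradient of $\psi(x,\rho)$ is $\nabla_x\phi+\partial_z\phi\nabla\xi$. Elsewhere it is bounded uniformly in $\ee$. The contribution of this second set tends to zero with $\ee$, since $j$ is integrable and vanishes on $\{\rho=0\}\cup\{\rho=\alpha\}$. For $\phi=z$, monotone convergence gives the integrability of $k|\nabla\xi|^2$. Dominated convergence then gives \eqref{eq:entropy} in general.
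\end{proof}

Taking $\phi(z)=\int_{\min V}^z\lambda$, with $\lambda\ge0$ continuous, we obtain
\begin{equation}\label{eq:level}
\int_t^\infty\!\!\int\lambda(\xi)\,k|\nabla\xi|^2\,d\tau\le\Big(\int_{\min V}^{\max V+P}\lambda\,dz\Big)\sup_{\tau\ge t}\|\rho_\tau-\rho_t\|.
\end{equation}
By approximation from above, this also holds when $\lambda$ is the indicator function of an interval.

\section{The geometry of the layer}\label{sec:geometry}

\subsection{Tubes and caps}

Let $Z_0=V(\mathcal C)$, $Z_1=Z_0+P$ and $Z=Z_0\cup Z_1$. By \ref{H4}, $Z_0\cap Z_1=\emptyset$.

Near an interior critical point $x_*$, the Morse lemma gives coordinates $y=(y_+,y_-)\in\R^{n_+}\times\R^{n_-}$ in which
\begin{equation}\label{eq:morse}
V=V(x_*)+|y_+|^2-|y_-|^2.
\end{equation}
Now let $x_*\in\mathcal C\cap\partial\Omega$. Extend Morse coordinates $x'$ for $V|_{\partial\Omega}=V(x_*)+Q(x')$ to a neighbourhood of $x_*$. As last coordinate take $x_d=\pm(V-V(x_*)-Q(x'))$, with the sign that makes $x_d>0$ in $\Omega$. Substituting $x_d=|w|^2$ with $w\in\R^2$, we obtain \eqref{eq:morse} in the $d+1$ variables $y=(x',w)$.

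In both cases $n_++n_-=n$. The image of Lebesgue measure in $y$ is comparable to $dx$, and $|\nabla_yf|\le C|\nabla_xf|$. We may therefore prove Hardy and Poincar\'e inequalities in the variables $y$. If $n_-=1$, then $y_1:=y_-$ is a smooth function of $x$.

Near $x_*$, the slice $\Sigma_{V(x_*)}$ is $\{|y_+|<|y_-|\}$. It is empty if $n_-=0$, connected if $n_-\ge2$, and has the two components $\pm y_1>0$ if $n_-=1$. Near a point outside $\mathcal C$, the slices are locally connected. Hence each $\Sigma_z$ has finitely many components, and $n_-=1$ at every floor spill point. The compact set $F_z=\{z-P\le V\le z\}$ consists of the closures of these components and finitely many isolated points.

Let $I$ be an open interval disjoint from $Z$. A \emph{tube over $I$} is a connected component $\T$ of $\Sigma\cap\{z\in I\}$. We write $\T_z$ for its slices.

\begin{lemma}\label{lem:tubes}
Let $z_0$ be an endpoint of $I$.
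\begin{enumerate}[label=\rm\roman*)]
\item For $z\in I$, the slices $\T_z$ of the tubes over $I$ are exactly the components of $\Sigma_z$.
\item Each component $A$ of $\Sigma_{z_0}$ is \emph{attached} to exactly one tube $\T$ over $I$, in the sense that each compact subset of $A$ lies in $\T_z$ for $z\in I$ near $z_0$.
\item Two different components can be attached to the same tube only if $z_0=\inf I\in Z_0$ or $z_0=\sup I\in Z_1$. In these cases, this happens if and only if they are linked by a chain of components in which consecutive members touch a common spill point.
\end{enumerate}
\end{lemma}

\begin{proof}
For i), choose a smooth $z$-dependent vector field $X$, tangent to $\partial\Omega$, with $X\cdot\nabla V=1$ near $\{V=z\}\cup\{V=z-P\}$. Its flow maps the slices onto one another. Item ii) holds because $\Sigma$ is open and every compact subset of $A$ lies in a connected compact subset of $A$.

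For iii), suppose that $z_0=\sup I\notin Z_1$. For small $\ee$ and $z\in I$ near $z_0$, the slice $\Sigma_z$ lies in $\{z_0-P-\ee<V<z_0\}$. Since $z_0-P$ is a regular value, a flow as above shows that different components of $\Sigma_{z_0}$ lie in different components of this set. They are therefore attached to different tubes. The case $z_0=\inf I\notin Z_0$ is symmetric.

By the symmetry, it remains to consider $z_0=\inf I\in Z_0$. As $z\to z_0$, the slice $\Sigma_z$ lies in an arbitrarily small neighbourhood of $F_{z_0}$. Components attached to the same tube therefore lie in the same component of $F_{z_0}$, which gives the chain. Conversely, for $z>z_0$ the $y_1$-axis through a floor spill point joins its two sides inside $\Sigma_z$.
\end{proof}

If $n_-=0$ at $x_*$ and $\delta$ is small, the set $\{|y|^2<z-V(x_*)<\delta\}$ is a tube. We call it a \emph{floor cap} with \emph{tip} at level $V(x_*)$. \emph{Roof caps} are defined by the symmetry. The \emph{wide half} of a cap is the part where the distance $h$ from $z$ to the level of the tip exceeds $\delta/2$. The \emph{inner ball} of a slice is $\{|y|^2<h/2\}$.

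\subsection{A uniform isoperimetric inequality}

Define $R>0$ on $\Sigma$ by
\[
R(x,z)^2=\min_{x_*\in\mathcal C}\big(|x-x_*|^2+|V(x)-V(x_*)|\big)+\min\{z-V(x),\,V(x)+P-z\}.
\]
In a Morse chart, the first term is comparable to $|y|^2$. We have
\begin{equation}\label{eq:R}
\dist(z,Z)\le R^2,\qquad k\le CR^2\beta',\qquad|\partial_zR^2|\le1,\qquad\int_\Omega\sup_z\frac k{R^2}\,dx<\infty.
\end{equation}
For the last bound, let $a=\min\{a_0,a_1,1\}$. Then $k/R^2\le C|y|^{2a-2}$ in each chart, and $n+2a>2$ by \ref{H2}.

Below, $|Df|$ denotes the total variation measure of $f$ in $\Omega$.

\begin{lemma}[Hardy inequality]\label{lem:hardy}
For each $z_0$ there are $\delta_0,C>0$ and a compact set $K\subset\Sigma_{z_0}$ with the following property. Let $|z-z_0|\le\delta_0$. Let $f\ge0$ be bounded and locally of bounded variation in $\Sigma_z$, and suppose that it vanishes on the caps with tip at level $z_0$. Then
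\[
\int_{\Sigma_z}f\,d\mu_z\le C\int_{\Sigma_z}\frac kR\,|Df|+C\int_Kf\,dx.
\]
\end{lemma}

\begin{proof}
Put $h=z-z_0$, $p=z-V$ and $a=a_0$.

\step1{A vector field}
Take a point of $\{V=z_0\}$ that is not a local minimum of $V$. In a chart around it, we construct a vector field $X$ on $\{p>0\}$ such that, uniformly for small $|h|$,
\begin{equation}\label{eq:X}
\diver(p^aX)\ge c\,p^{a-1},\qquad X\cdot\nabla p\ge0,\qquad|X|\le C/R.
\end{equation}
If the point is not in $\mathcal C$, choose coordinates with $p=h+y_1$ and, at the boundary, $\Omega=\{y_d>0\}$ with $d\ge2$. Then $X=e_1$ works, and it is tangent to $\partial\Omega$.

At a point of $\mathcal C$ we have $p=h+|y_-|^2-|y_+|^2$ and $n_-\ge1$. Set
\[
r^2=|y_-|^2+\max\{h,0\},\qquad u=|y_-|^2/r^2\in[0,1],\qquad Y=(y_-,u\,y_+),\qquad Y'=(y_-,-y_+).
\]
On $\{p>0\}$ we have $r^2\asymp|y|^2+p\asymp R^2$. Moreover,
\[
Y\cdot\nabla p=2u(r^2-|y_+|^2)\ge2up,\qquad\diver Y=n_-+un_+,\qquad Y\cdot\nabla r^{-2}=-2ur^{-2}.
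\]
Since $Y'\cdot\nabla p=2|y|^2$, it follows that
\begin{align*}
\diver(p^ar^{-2}Y)&\ge\big(n_-+u(n_++2a-2)\big)p^ar^{-2}\ge\min\{1,n+2a-2\}\,p^ar^{-2},\\
\diver(p^ar^{-2}Y')&\ge2a\,p^{a-1}|y|^2r^{-2}-(n+2)p^ar^{-2}.
\end{align*}
As $n+2a>2$, the field $X=r^{-2}(Y+\ee Y')$ satisfies \eqref{eq:X} for a small fixed $\ee>0$.

\step2{Integration by parts}
Let $\chi$ be a cut-off in the chart, equal to $1$ near its centre. Then $|X||\nabla\chi|\le C$. Let $\vartheta(p)$ be a smooth non-decreasing cut-off that vanishes near $p=0$. Integrate $\diver(\vartheta p^aX)\ge c\,\vartheta p^{a-1}$ against $\chi f$. This gives
\[
\int\chi\vartheta f\,p^{a-1}dx\le C\int\chi\vartheta\,\frac{p^a}R\,|Df|+C\int_{\operatorname{supp}\chi}\vartheta f\,p^adx,
\]
first for smooth $f$ and then, by strict approximation, in $BV$. Now let $\vartheta\uparrow1$. The same argument applies near the roof.

Finitely many of the sets $\{\chi=1\}$ cover a neighbourhood of $\{V=z_0\}\cup\{V=z_0-P\}$, except near the tips of the caps, where $f=0$. Sum the inequalities. On $\{p<\ee_1\}$, with $\ee_1$ small, the last term is absorbed on the left because $p^a\le\ee_1p^{a-1}$. The same holds near the roof. If $\delta_0<\ee_1/2$, the rest of $\Sigma_z$ lies in a fixed compact subset of $\Sigma_{z_0}$.
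\end{proof}

There is a similar inequality on caps. Let $f$ be an indicator function on a slice $\T_z$ of a cap, and suppose that $f$ vanishes on a fraction $\kappa>0$ of the inner ball, measured in $y$. Then
\begin{equation}\label{eq:cap}
\int_{\T_z}f\,d\mu_z\le C_\kappa\int_{\T_z}\frac kR\,|Df|.
\end{equation}
Indeed, $R^2\asymp h$ on the slice, so we may rescale to $h=1$ and $p=1-|y|^2$. Repeat Step 2 with $X=-y$, for which $\diver(p^aX)=2ap^{a-1}-(2a+n)p^a$. Then apply the Poincar\'e inequality in a ball compactly contained in $\{|y|<1\}$.

\subparagraph{The grid}
For each $z_0$ and each component $A$ of $\Sigma_{z_0}$, fix a ball $B_A$ with closure in $A\cap\Omega$. At each spill point of level $z_0$, fix a small $r_0>0$. Enlarge the set $K$ of Lemma \ref{lem:hardy} so that it contains the sets
\begin{equation}\label{eq:ends}
\{r_0/2\le\pm y_1\le r_0,\ |y_+|^2\le y_1^2/2\},
\end{equation}
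or their symmetric versions on the roof. A chain of balls and half-balls in $A$ gives a compact set $K'\subset\Sigma_{z_0}$, containing all $\overline B_A$, such that
\begin{equation}\label{eq:poincare}
\int_{K\cap A}|f-\med_{B_A}f|\,dx\le C\int_{K'}|Df|.
\end{equation}
Here $\med$ denotes the smallest median. Decrease $\delta_0(z_0)$ so that $K'\times[z_0-\delta_0,z_0+\delta_0]\subset\Sigma$, so that $\delta_0\le r_0^2/2$, and so that the caps of height $\delta_0$ lie in their charts.

By compactness, $[\min V,\max V+P]$ has a finite partition with the following properties. Its points are alternately \emph{principal} and \emph{auxiliary} levels. Every point of $Z$ is principal. Each interval has length at most $\delta_0(z_0)$, where $z_0$ is its principal endpoint. We call this partition the \emph{grid}. We may also require any given finite set of levels to be principal.

From now on, tubes are tubes over the intervals of the grid, and constants may depend on the grid. Lemma \ref{lem:hardy} with $f=1$ off the caps, together with $\mu_z(\T_z)\asymp h^{n/2+a_i-1}$ on the caps, gives
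\begin{equation}\label{eq:bounded}
\sup_z\mu_z(\Sigma_z)<\infty.
\end{equation}
Every tube other than a cap has a component attached at its principal end. Otherwise Lemma \ref{lem:hardy} and \eqref{eq:poincare}, applied to $f=1_{\T_z}$, would give $\mu_z(\T_z)=0$.

For regular $\rho$, set
\[
\Per_\T(z)=\int_{\T_z}\frac kR\,|D1_{\{\xi>z\}}|,\qquad\Per(\rho)=\int\frac kR|\nabla\xi|.
\]
Apply the coarea formula to the $H^1$ functions $V+p_\ee(\rho)$ and let $\ee\to0$. For every Borel function $\phi\ge0$ that is constant on the slices of the tubes, we get
\begin{equation}\label{eq:coarea}
\sum_\T\int\phi\,\Per_\T(z)\,dz=\int\phi\,\frac kR|\nabla\xi|.
\end{equation}

Let $\T$ be a tube over $I$ other than a cap, and let $A$ be attached at its principal end. We denote by $\ell_{A,\T}(\rho)$ the projection of $\med_{B_A}\xi$ onto $\overline I$. Lemma \ref{lem:hardy} and \eqref{eq:poincare} give, for a.e.\ $z\in I$,
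\begin{equation}\label{eq:iso}
\begin{aligned}
\mu_z(\T_z\cap\{\xi>z\})&\le C\Per_\T(z)&&\text{if }z>\max_A\ell_{A,\T},\\
\mu_z(\T_z\cap\{\xi\le z\})&\le C\Per_\T(z)&&\text{if }z<\min_A\ell_{A,\T}.
\end{aligned}
\end{equation}
Indeed, the indicator function of the set on the left vanishes on at least half of every ball $B_A$ at that principal level.

The two components $A,A'$ touching a spill point $\sss$ are attached to a common tube $\T$. We define the \emph{gap} at $\sss$ by
\[
g_\sss(\rho)=|\ell_{A,\T}(\rho)-\ell_{A',\T}(\rho)|.
\]
By Lemma \ref{lem:tubes}, every tube satisfies $\max_A\ell_{A,\T}-\min_A\ell_{A,\T}\le\sum_\sss g_\sss$.

\subsection{Steady states}

Suppose that each tube $\T$, over the interval $I$, is given a level $\ell_\T\in\overline I$. We call $\T$ \emph{full} if $\ell_\T=\sup I$ and \emph{empty} if $\ell_\T=\inf I$. The levels are \emph{compatible} if, for every component of a slice at a grid level, the tube attached below it is full or the tube attached above it is empty.

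\begin{lemma}\label{lem:steady}
A density $\sigma$ is a steady state if and only if there are compatible levels with $E_\sigma\cap\T=\T\cap\{z<\ell_\T\}$ a.e.\ for all $\T$. Every compatible family of levels arises in this way. The function $\xi_\sigma$ is Lipschitz, and on each component of $\{0<\sigma<\alpha\}$ it equals one of the $\ell_\T$. The set $\St$ is compact in $L^1$.
\end{lemma}

\begin{proof}
If $\sigma\in\St$, then \eqref{eq:entropy} with $\phi=z$ gives $\Per(\sigma)=0$. By \eqref{eq:coarea}, almost every slice $\T_z$ lies, up to a null set, either in $\{\xi>z\}$ or in its complement. Nearby slices of a tube overlap, and $\{\xi>z\}$ decreases with $z$. Hence the slices of the first kind lie below those of the second. This gives the levels, and they are compatible because $E_\sigma$ is a subgraph.

Conversely, take compatible levels. An upward vertical segment that leaves the set $\bigcup_\T\T\cap\{z<\ell_\T\}$ does not re-enter it, grid levels aside. This set is therefore the subgraph of a function $\xi$. Off the grid levels, the sets $\{z<\xi\}$ and $\{z>\xi\}$ are open in $\Sigma$, so $\xi$ is continuous. At each point, $\xi$ equals $V$, $V+P$ or one of the $\ell_\T$. Thus $\xi$ is Lipschitz, and locally constant where $V<\xi<V+P$. The density $\sigma=\beta(\xi-V)$ is regular and has zero flux.

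Finally, the compatible families form a compact set, and $\sigma$ depends continuously on them.
\end{proof}

We write $\ell_\T(\sigma)$ for the levels of $\sigma\in\St$.

\begin{lemma}\label{lem:stable}
For every weak solution $\rho$ and every $\sigma\in\St$, the function $t\mapsto\|\rho_t-\sigma\|$ is non-increasing.
\end{lemma}

\begin{proof}
Suppose first that no pond of $\sigma$ is at a grid level. Then $1-2\cdot1_{E_\sigma}$ is locally constant, except for upward jumps at levels interior to the tubes. Smooth these jumps monotonically in $z$. By \eqref{eq:entropy}, the integral of the smoothed function over $E_{\rho_t}$ is non-increasing. In the limit, this integral becomes $\|\rho_t-\sigma\|-\|\sigma\|$.

The general case follows by approximating $\sigma$. Let $A$ be a pond at a grid level $z_0$. If $z_0\notin Z_1$, then $A$ is the only component attached to the top of the tube below it. We may lower the level of that tube slightly and keep compatibility. If $z_0\in Z_1$, then $z_0\notin Z_0$, and we raise the level of the tube above $A$ instead.
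\end{proof}

\begin{lemma}\label{lem:near}
Let $\sigma\in\St$, let $\T$ be a tube over $I$, and let $\rho$ be regular.
\begin{enumerate}[label=\rm\roman*)]
\item We have $|\ell_{A,\T}(\rho)-\ell_\T(\sigma)|\le C\|\rho-\sigma\|$, with $C$ independent of $\sigma$.
\end{enumerate}
Moreover, there is $\ee_\sigma>0$ such that the following holds when $\|\rho-\sigma\|\le\ee_\sigma$.
\begin{enumerate}[label=\rm\roman*),resume]
\item If no pond of $\sigma$ with level in $\overline I$ meets $\overline B_A$, then $\ell_{A,\T}(\rho)=\ell_\T(\sigma)$.
\item Let $\T$ be a cap that is full or empty for $\sigma$, with no pond attached. Then $\mu_z\big((\T\cap(E_\rho\triangle E_\sigma))_z\big)\le C\Per_\T(z)$ for a.e.\ $z$ in the wide half. If $\T$ is a full floor cap or an empty roof cap, with tip at level $z_0$, then for $0\le\epsilon<\min\{a_0,a_1\}$,
\[
\int_{\T\cap(E_\rho\triangle E_\sigma)}|z-z_0|^{-\epsilon}d\mu\le C_\epsilon\int_{\text{wide half}}\Per_\T(z)\,dz.
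\]
\end{enumerate}
\end{lemma}

\begin{proof}
On $B_A$, the projection of $\xi_\sigma$ onto $\overline I$ equals $\ell_\T(\sigma)$. On at least half of $B_A$, the vertical segment between $\ell_\T(\sigma)$ and $\ell_{A,\T}(\rho)$ lies in $E_\rho\triangle E_\sigma$. Since $\beta'\ge c$ there, i) follows. In case ii), $\xi_\sigma$ stays at a positive distance from $\overline I$ on $\overline B_A$. We then argue in the same way with a slightly larger interval.

In case iii), $|\xi_\sigma-z|\ge c>0$ on the inner balls of the wide half. For small $\ee_\sigma$, the set $E_\rho\triangle E_\sigma$ thus occupies at most half of each of these balls, and \eqref{eq:cap} applies. For the last claim, consider a full floor cap of height $\delta$. Suppose that the vertical line through $x$ meets the narrow half outside $E_\rho$. Then it lies outside $E_\rho$ throughout the wide half, where its weighted length is at least $c$. Since $z-z_0\ge z-V(x)$, its contribution from the narrow half is at most $C\int_0^\delta p^{a_0-1-\epsilon}dp<\infty$. Integrating in $x$ proves the claim.
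\end{proof}

\section{Algebraic upper bounds. Proof of Theorems \ref{thm:uniform} and \ref{thm:limit}\,ii)}\label{sec:upper}

\subsection{The distance to the set of steady states}

\begin{proposition}\label{prop:static}
Every regular $\rho$ satisfies
\[
\dist(\rho,\St)\le C\Big(\Per(\rho)+\sum_\sss g_\sss(\rho)\Big).
\]
\end{proposition}

\begin{proof}
We first choose levels $\ell_\T$ for which
\[
\mathsf E:=\sum_\T\mu\big(\T\cap(E_\rho\triangle\{z<\ell_\T\})\big)
\]
is bounded by the right-hand side. We then make them compatible.

\step1{Tubes other than caps}
Take any of the $\ell_{A,\T}$. The bound follows from \eqref{eq:iso}, \eqref{eq:coarea} and \eqref{eq:bounded}.

\step2{Caps}
Consider a floor cap with tip at level $z_0$ and height $\delta$. Let $\varphi(h)$ be the fraction of $\{|y|^2<h/2\}$ on which $\xi>z_0+h$. If $h/2\le h'\le h$, then $1-\varphi(h')\le2^{n/2}(1-\varphi(h))$. With $\kappa=2^{-n/2-2}$, we deduce that
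\begin{equation}\label{eq:doubling}
\varphi(h)\ge1-\kappa\quad\Longrightarrow\quad\varphi\ge3/4\ \text{ on }[h/2,h].
\end{equation}
With the convention $\sup\emptyset=0$, define
\[
h_1=\sup\{h<\delta:\varphi(h)\ge1-\kappa\},\qquad h_2=\sup\{h<h_1:\varphi(h)<1/2\},\qquad\ell_\T=z_0+h_1.
\]
By \eqref{eq:cap}, $\Per_\T$ controls the measure of the slices of $E_\rho$ for $h>h_1$, and of its complement for $h_2<h<h_1$. By \eqref{eq:doubling}, we have $2h_2\le h_1$ and $\varphi<1-\kappa$ on $(h_2,2h_2)$. On this interval both parts of the slice are controlled, so $h^{n/2+a_0-1}\le C\Per_\T(z_0+h)$. The remaining region therefore satisfies
\[
\mu(\T\cap\{h<h_2\})\le Ch_2^{n/2+a_0}\le C\int\Per_\T(z)\,dz.
\]

\step3{Compatibility}
We may assume that $\mathsf E$ is small. Let $A$ be a component at a grid level $z_0$, with tubes $\T$ below and $\T'$ above. Fix a ball $B\subset A$ and $\delta_1>0$ with $\overline B\times[z_0-\delta_1,z_0+\delta_1]\subset\Sigma$. Put
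\[
b=\min\{z_0-\ell_\T,\ \ell_{\T'}-z_0,\ \delta_1\}.
\]
For $x\in B$, the segment $\{x\}\times(z_0-b,z_0)$ contributes to $\mathsf E$ if $\xi(x)\ge z_0$. Otherwise the segment $\{x\}\times(z_0,z_0+b)$ does. Hence $b\le C_0\mathsf E$.

Now move every level lying within $C_0\mathsf E$ of an endpoint of its interval to that endpoint. The new levels are compatible. By \eqref{eq:bounded}, the steady state they define is within $C\mathsf E$ of $\rho$.
\end{proof}

\begin{lemma}[The neck]\label{lem:neck}
Let $\sss$ be a spill point with exponent $\gamma$, let $\rho$ be regular, and let $J$ be the closed interval between the two levels that define $g_\sss(\rho)$. Then
\[
g_\sss(\rho)^{1+\gamma}\le C\int_{\{\xi\in J\}}k|\nabla\xi|^2.
\]
\end{lemma}

\begin{proof}
By the symmetry, we may assume that $\sss=(x_*,z_*)$ is on the floor. Write $g=g_\sss>0$ and $\ell=\ell_{A,\T}=\ell_{A',\T}+g$, and let $Q$ be the integral on the right. Let $f$ be the projection of $\xi$ onto $J'=[\ell-g/2,\ell]$. Put
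\[
r(y_1)^2=g/2+y_1^2,\qquad N=\{|y_1|<r_0,\ |y_+|<r(y_1)/2\}.
\]
For $z\in J'$ we have $z\ge z_*+g/2$, so $z-V\ge\frac34r^2$ on $N$. Therefore $\int_Nr^{2a_0}|\nabla f|^2dy\le CQ$.

Let $F(y_1)$ be the mean of $f(y_1,r(y_1)\omega)$ over $\omega\in\R^{n-1}$ with $|\omega|<1/2$. Since $|r'|\le1$, the Cauchy--Schwarz inequality gives
\[
(\osc F)^2\le CQ\int_\R r^{-(n-1)-2a_0}dy_1=CQ\int_\R(g/2+y_1^2)^{\frac12-\gamma}dy_1\le CQ\,g^{1-\gamma}.
\]
The two ends $N\cap\{\pm y_1>r_0/2\}$ lie in the sets \eqref{eq:ends}. By \eqref{eq:poincare}, the means of $F$ over these ends differ by at most $C\sqrt Q$ from the medians of $f$ on $B_A$ and $B_{A'}$. These medians are $\ell$ and $\ell-g/2$. Hence $g^2\le C(1+g^{1-\gamma})Q$. This proves the lemma, as $g$ is bounded and $\gamma>1$.
\end{proof}

\subsection{Decay in time}

\begin{proposition}\label{prop:time}
Let $\rho$ be a weak solution with $\dist(\rho_t,\St)\le\eta$, where $\eta>0$. Then
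\[
\int_t^\infty\Per(\rho_\tau)^2d\tau\le C\eta^2\log(2+1/\eta),\qquad\int_t^\infty g_\sss(\rho_\tau)^{1+\gamma(\sss)}d\tau\le C\eta^2.
\]
\end{proposition}

\begin{proof}
Choose $\sigma\in\St$ with $\|\rho_t-\sigma\|\le\eta$. By Lemma \ref{lem:stable}, the same bound holds at all later times. The supremum in \eqref{eq:level} is therefore at most $2\eta$.

By Lemma \ref{lem:near}\,i), for all $\tau\ge t$ the interval $J$ of Lemma \ref{lem:neck} lies in a fixed interval of length $C\eta$. The second estimate follows from \eqref{eq:level}.

For the first, let $\Lambda(z)$ be the distance from $z$ to $Z\cup\{\ell_\T(\sigma)\}_\T$. The cardinality of this set is bounded independently of $\sigma$. Consider $G=k\Lambda/R^2$. By \eqref{eq:k} and \eqref{eq:R},
\[
0\le G\le k,\qquad|\partial_zG|\le|k'|+2k/R^2\le C\beta'.
\]
Moreover, $G$ vanishes at $z=\xi_\sigma(x)$, where either $k$ or $\Lambda$ is zero. Integrating in $z$, we get $G(x,\xi(x))\le C|\rho_\tau(x)-\sigma(x)|$. Together with the last bound in \eqref{eq:R}, this gives
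\[
\Per(\rho_\tau)^2\le\int\frac{k(\Lambda+\eta)}{R^2}\int\frac{k|\nabla\xi|^2}{\Lambda+\eta}\le C\eta\int\frac{k|\nabla\xi|^2}{\Lambda+\eta}.
\]
We conclude by applying \eqref{eq:level} with $\lambda=1/(\Lambda+\eta)$, whose integral is at most $C\log(2+1/\eta)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:uniform}]
By Lemma \ref{lem:stable}, $\dist(\rho_t,\St)$ is non-increasing, and $\|\rho_\tau-\rho_t\|\le2\dist(\rho_t,\St)$ for $\tau\ge t$. It is therefore enough to estimate $\dist(\rho_t,\St)$.

Suppose that $\dist(\rho_t,\St)\le\eta\le\alpha|\Omega|$. Average Proposition \ref{prop:static} over $[t,t+T]$. The gaps are bounded, so Proposition \ref{prop:time} and H\"older's inequality give
\begin{equation}\label{eq:halving}
\dist(\rho_{t+T},\St)\le C\eta\Big(\frac{\log(2+1/\eta)}T\Big)^{\frac12}+C\Big(\frac{\eta^2}T\Big)^{\frac1{1+\Gamma}}.
\end{equation}
For $T=L\eta^{1-\Gamma}$, with $L$ a large constant, the right-hand side is at most $\eta/2$. Starting from $\eta=\alpha|\Omega|$, we reach the bound $2^{-i}\alpha|\Omega|$ within time $C2^{i(\Gamma-1)}$. This is the stated rate.

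If there are no spill points, the last term in \eqref{eq:halving} is absent. We then take $T=L\log(2+1/\eta)$, and $i$ halvings take time at most $Ci^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:limit}\,ii)]
Use a grid in which the levels of the ponds of $\sigma$ are principal. By Theorem \ref{thm:uniform}, $\|\rho_t-\sigma\|\le\ee_\sigma$ after a time $t_\sigma$ that does not depend on the solution. From then on, Lemma \ref{lem:near}\,ii) shows that $g_\sss(\rho_t)=0$ unless a pond of $\sigma$ touches $\sss$. Hence \eqref{eq:halving} holds with $\Gamma_\sigma$ in place of $\Gamma$.
\end{proof}

\section{Exponential convergence. Proof of Theorem \ref{thm:limit}\,i)}\label{sec:exp}

Constants in this section may depend on $\sigma$. Let $A_j$ be the ponds of $\sigma$ and $z_j$ their levels. We use a grid in which all $z_j$ are principal, so that every tube is full or empty for $\sigma$.

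Let $\T_j^+$ and $\T_j^-$ be the tubes attached above and below $A_j$. Since $A_j$ touches no spill point, it is the only component attached to them at level $z_j$. Fix $\delta>0$ smaller than the length of every interval of the grid, and set
\[
W_j=\big(\T_j^-\cup(A_j\times\{z_j\})\cup\T_j^+\big)\cap\{|z-z_j|<\delta\},\qquad W_j'=W_j\cap\{|z-z_j|<\delta/2\}.
\]
Each $W_j$ is a component of $\Sigma\cap\{|z-z_j|<\delta\}$. Away from the ponds, $1_{E_\sigma}$ is locally constant in $\Sigma$. We split the error into the parts inside and outside the sets $W_j'$, and put
\[
N(t)=\mu\Big((E_{\rho_t}\triangle E_\sigma)\setminus\bigcup_jW_j'\Big).
\]
By Theorem \ref{thm:uniform}, we may shift time by an amount independent of the solution and assume that $\|\rho_t-\sigma\|$ is as small as we need for all $t\ge0$.

\step1{Decay of $N$}
By the symmetry, it is enough to estimate the part of $N$ outside $E_\sigma$. Define $\vartheta\in C^1(\Sigma)$ as follows. It vanishes on $E_\sigma$ and on $W_j\cap\{z\le z_j+\delta/4\}$. On $W_j\cap\{\delta/4\le z-z_j\le\delta/2\}$ it equals $\sin^2(2\pi(z-z_j-\delta/4)/\delta)$. Elsewhere it equals $1$.

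Let $\Lambda=\dist(\cdot,Z)$. For a parameter $h\in(0,1]$, put
\[
w(z)=\exp\Big(\epsilon\int_{\min V}^z\frac{dz'}{\Lambda(z')+h}\Big),\qquad\phi=\vartheta w,\qquad H(t)=\int_{E_{\rho_t}}\phi\,d\mu.
\]
We fix $0<\epsilon<\min\{a_0,a_1\}$, independent of $h$, so small that $1\le w\le Ch^{-1/2}$. By \eqref{eq:entropy}, $-H'=\int k\,\partial_z\phi\,|\nabla\xi|^2$. We claim that, with $C$ independent of $h$,
\begin{equation}\label{eq:Hper}
H\le C\int\phi\,\frac kR|\nabla\xi|.
\end{equation}
By \eqref{eq:coarea}, it suffices to check this on each empty tube.
\begin{itemize}
\item On $\T_j^+$, it follows from \eqref{eq:iso}, since $\ell_{A_j,\T_j^+}\le z_j+\delta/4$ by Lemma \ref{lem:near}\,i).
\item On the other tubes that are not caps, it follows from \eqref{eq:iso} and Lemma \ref{lem:near}\,ii).
\item On a roof cap with tip at level $z_0$, the weight $w$ is comparable to a constant $w_0$ on the wide half, and $w\le Cw_0|z-z_0|^{-\epsilon}$ on the whole cap. We apply Lemma \ref{lem:near}\,iii).
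\item An empty floor cap meets $E_{\rho_t}$ in a null set. Indeed, let $\psi(z)\ge0$ be smooth and non-increasing on the cap, zero near its wide end, and extended by zero. By \eqref{eq:entropy}, $\int_{E_{\rho_t}}\psi\,d\mu$ is non-decreasing in time. It also tends to zero.
\end{itemize}

Where $\vartheta=1$, we have $\epsilon\phi=(\Lambda+h)\partial_z\phi$. Where $0<\vartheta<1$, we have $\Lambda\ge c$ and $\partial_z\vartheta+\vartheta\asymp\sqrt\vartheta$. In both cases $\phi\le C\sqrt\vartheta\,(\Lambda+h)\,\partial_z\phi$. So \eqref{eq:Hper}, the Cauchy--Schwarz inequality and \eqref{eq:R} give
\[
H^2\le C(-H')\int\frac{k\,\vartheta^{3/2}w\,(\Lambda+h)}{R^2}\le C(-H')\Big(\int_\Omega G(x,\xi(x))\,dx+h^{1/2}\Big),\qquad G=\frac{k\,\vartheta^{3/2}w\,\Lambda}{R^2}.
\]
The function $G$ vanishes on the floor. Using $\Lambda\le R^2$, $\Lambda w'\le w$, $|\partial_z\vartheta^{3/2}|\le C\vartheta$ and $k\le CR^2\beta'$, we find $|\partial_zG|\le C\phi\beta'$. Hence $\int_\Omega G(x,\xi(x))\,dx\le CH$.

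It follows that $H'\le-cH$ as long as $H\ge h^{1/2}$, with $c$ independent of $h$. Since $H$ is non-increasing,
\[
H(t)\le h^{1/2}+Ch^{-1/2}e^{-ct}\qquad\text{for all }t\ge0\text{ and }h\in(0,1].
\]
For a given $t$, choose $h=e^{-ct}$. As $w\ge1$, we obtain $N(t)\le Ce^{-ct/2}$.

\step2{The mass in each pond}
Let $M_j(t)=\int_{W_j'}(1_{E_{\rho_t}}-1_{E_\sigma})\,d\mu$. We claim that
\begin{equation}\label{eq:M}
|M_j(t)|\le2N(t).
\end{equation}
Let $\psi_j$ be a smooth function of $z$ on $W_j$, extended by zero. We take it equal to $1$ on $W_j'$, non-increasing in $|z-z_j|$, and zero near $|z-z_j|=\delta$. The function
\[
\psi=(1-2\cdot1_{E_\sigma})\Big(1-\sum_j\psi_j\Big)
\]
belongs to $C^1(\Sigma)$, is locally independent of $x$, and satisfies $\partial_z\psi\ge|\partial_z\psi_j|$. Integrating \eqref{eq:entropy} over $(t,\infty)$, for both $\psi_j$ and $\psi$, we get
\[
\Big|\int_\Sigma(1_{E_{\rho_t}}-1_{E_\sigma})\psi_j\,d\mu\Big|\le\int_t^\infty\!\!\int k\,\partial_z\psi\,|\nabla\xi|^2d\tau=\int_\Sigma(1_{E_{\rho_t}}-1_{E_\sigma})\psi\,d\mu\le N(t).
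\]
This implies \eqref{eq:M}.

\step3{An entropy inequality in each pond}
Set
\[
H_j=\int_{W_j'\cap(E_\rho\triangle E_\sigma)}|z-z_j|\,d\mu,\qquad Q_j=\int_{\{(x,\xi)\in W_j'\}}k|\nabla\xi|^2.
\]
We claim that
\begin{equation}\label{eq:LSI}
H_j\le C(Q_j+M_j^2).
\end{equation}
Let $\ell=\med_{B_{A_j}}\xi$ and $b=|\ell-z_j|$. By Lemma \ref{lem:near}\,i), $b<\delta/2$. Let $v(z)$ be the $\mu_z$-measure of the slice of $W_j'\cap(E_\rho\triangle\{z<\ell\})$, and put $Y=\int|z-z_j|v(z)\,dz$. By \eqref{eq:iso}, \eqref{eq:coarea} and the Cauchy--Schwarz inequality,
\[
Y^2\le CQ_j\int_{\{(x,\xi)\in W_j'\}}G_j(x,\xi(x))\,dx,\qquad G_j=\frac{k\,(z-z_j)^2}{R^2}.
\]
In $W_j$ we have $R^2\ge\dist(z,Z)\ge c|z-z_j|$, so $|\partial_zG_j|\le C|z-z_j|\beta'$. If $(x,\xi(x))\in W_j'$, the open vertical segment between $\xi_\sigma(x)$ and $\xi(x)$ lies in $W_j'$, and $G_j$ vanishes at $z=\xi_\sigma(x)$. Therefore $Y^2\le CQ_jH_j$.

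By \eqref{eq:bounded}, we have $H_j\le Y+Cb^2$ and $\int v\,dz\le C\sqrt Y$. The slices of $W_j'$ contain $B_{A_j}$, so $cb\le|M_j|+\int v\,dz$. Combining these estimates gives $H_j\le C\sqrt{Q_jH_j}+CM_j^2$, and \eqref{eq:LSI} follows.

\step4{Conclusion}
Choose $\phi\in C^1(\Sigma)$, locally independent of $x$ and non-decreasing in $z$, equal to $z-z_j$ on $W_j'$ and to $\delta(1-2\cdot1_{E_\sigma})$ outside $\bigcup_jW_j$. Let
\[
\mathcal H(t)=\int_{E_{\rho_t}\triangle E_\sigma}|\phi|\,d\mu=\int_{E_{\rho_t}}\phi\,d\mu-\int_{E_\sigma}\phi\,d\mu.
\]
Then $\mathcal H\le\sum_jH_j+\delta N$ and $\mathcal H'\le-\sum_jQ_j$. By \eqref{eq:M} and \eqref{eq:LSI}, we obtain $\mathcal H'\le-c\mathcal H+CN$. Step 1 shows that $\mathcal H$ decays exponentially. Finally, \eqref{eq:bounded} gives $\|\rho_t-\sigma\|\le C\sqrt{\mathcal H(t)}+N(t)$. \qed

\section{The slow leak. Proof of Theorem \ref{thm:sharp}}\label{sec:lower}

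By the symmetry, we may assume that $z_*\in Z_0$. Let $I_-=(z_*-\delta,z_*)$ and $I_+$ be the grid intervals below and above $z_*$. Let $\T_-$ and $\T_+$ be the tubes over them to which $A$ is attached.

\step1{A reference state}
Define $\sigma_0\in\St$ by the following compatible levels. The tube $\T_-$ and all tubes below $z_*-\delta$ are full. The other tubes over $I_-$ have level $z_*-\delta/2$. All tubes above $z_*$ are empty.

We only consider densities with $\|\rho-\sigma_0\|<\ee_0$, where $\ee_0$ is small. By Lemma \ref{lem:stable}, the flow preserves this condition. Put
\[
g(\rho)=\ell_{A,\T_+}(\rho)-z_*\in[0,C\ee_0].
\]
By Lemma \ref{lem:near}\,ii), $g_\sss=g$ if $A$ touches $\sss$, and $g_\sss=0$ otherwise. Proposition \ref{prop:static} becomes
\begin{equation}\label{eq:L1}
\dist(\rho,\St)\le C_1\big(g(\rho)+\Per(\rho)\big).
\end{equation}
We may estimate $g$ using a spill point of exponent $\gamma$. Thus \eqref{eq:halving} holds with $\gamma$ in place of $\Gamma$, which proves the upper bound in the theorem.

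\step2{A weight that measures the overflow}
Let $X$ be the set of points $x_*$ such that $A$ touches $(x_*,z_*)$. A partition of unity gives $u\in C^\infty(\overline\Omega)$ with $u>0$ on $\overline A\setminus X$ and $u<0$ on $F_{z_*}\setminus\overline A$, and with $u=y_1$ near each point of $X$, for a suitable orientation of $y_1$. For small $h$, the set
\begin{equation}\label{eq:necks}
\{z_*-P-2h\le V\le z_*+2h\}\cap\{|u|\le\sqrt h\}
\end{equation}
lies in these neighbourhoods of $X$, and hence in the balls $\{|y|^2\le4h\}$.

Let $\zeta$ be smooth and non-increasing, with $\zeta=1$ on $(-\infty,0]$ and $\zeta=0$ on $[1,\infty)$. On $\Sigma\cap\{z>z_*-2h\}$, define
\[
\phi_h(x,z)=\zeta\Big(1-\frac{u(x)}{\sqrt h}\Big)\,\zeta\Big(\frac{z-z_*}h-1\Big).
\]
For $z_*-2h<z<z_*$, the function $u$ does not vanish on $\Sigma_z$, because $V\ge z_*$ where $y_1=0$. It is therefore positive on the slice of $\T_-$ and negative on the other slices. If also $z<z_*-h$, then $|u|>\sqrt h$ on $\Sigma_z$, so $\phi_h$ is the indicator function of $\T_-$.

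We extend $\phi_h$ to $z\le z_*-2h$, independently of $h$, as follows. Consider the tubes over $I_-$ other than $\T_-$, and the roof caps below $z_*$. On each of them, $\phi_h$ is a function of $z$ that decreases smoothly from $1$ to $0$ within the lowest quarter of the interval. Elsewhere $\phi_h=1$. Then $\phi_h\in C^1(\Sigma)$, $0\le\phi_h\le1$ and $\partial_z\phi_h\le0$. Below level $z_*$, it vanishes outside $E_{\sigma_0}$. Set
\[
N_h(\rho)=\int_\Sigma(1_{E_\rho}-1_{E_{\sigma_0}})\,\phi_h\,d\mu.
\]

\step3{Three estimates}
Choose $c_1>0$ with $\mu(B_A\times(z_*,z_*+h))\ge4c_1h$ for small $h$. After increasing $C_1$, we claim that for small $h$ and $\ee_0$,
\begin{align}
N_h(\rho)&\le\dist(\rho,\St),\label{eq:L2}\\
N_{g(\rho)}(\rho)&\ge2c_1g(\rho)-C_1\Per(\rho)\qquad\text{if }g(\rho)>0,\label{eq:L3}\\
N_h(\rho_{t+T})&\ge N_h(\rho_t)-C\big(Th^\gamma\dist(\rho_t,\St)\big)^{1/2}.\label{eq:L4}
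\end{align}

Let $\sigma$ be a steady state closest to $\rho$. It lies within $2\ee_0$ of $\sigma_0$, so no tube over $I_-$ other than $\T_-$ is full for $\sigma$. Every tube over $I_+$ other than a cap has an attached component different from $A$. For $\T_+$, this holds because $A$ touches a spill point. By compatibility, all these tubes are empty for $\sigma$. On the caps over $I_+$ we have $\phi_h=0$, as $u<0$ at their tips. Hence $N_h(\sigma)\le0$, and \eqref{eq:L2} follows.

For \eqref{eq:L3}, write $g=g(\rho)$. On $B_A\times(z_*,z_*+g)$ we have $\phi_g=1$, and $E_\rho$ contains the part of this cylinder above half of $B_A$. Decreasing $c_1$ if necessary, this contributes at least $2c_1g$. The negative part of $N_g$ is at most the measure of $\{\phi_g>0,\ z<z_*\}\setminus E_\rho$. We bound it by $C\Per(\rho)$ as follows. On $\T_-$, use \eqref{eq:iso} and $\ell_{A,\T_-}=z_*$. On the other tubes over $I_-$, use \eqref{eq:iso} and Lemma \ref{lem:near}\,i). On the lower tubes, use \eqref{eq:iso} and Lemma \ref{lem:near}\,ii) and iii).

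For \eqref{eq:L4}, the entropy identity and $\partial_z\phi_h\le0$ give
\[
\frac d{dt}N_h(\rho_t)\ge-\Big(\int k|\nabla_x\phi_h|^2\Big)^{1/2}\Big(\int_{\{|\xi-z_*|\le2h\}}k|\nabla\xi|^2\Big)^{1/2}.
\]
Where $\nabla_x\phi_h(x,\xi(x))\ne0$, we have $|\xi-z_*|\le2h$, and $x$ lies in \eqref{eq:necks}. There $k\le Ch^{a_0}$ and $|\nabla_x\phi_h|^2\le C/h$, and each neck has measure at most $Ch^{n/2}$. So the first integral is at most $Ch^{\gamma-1}$. By \eqref{eq:level}, the integral of the second over $(t,\infty)$ is at most $Ch\dist(\rho_t,\St)$. This proves \eqref{eq:L4}.

\step4{Iteration}
For small $h$, we say that $\rho$ is \emph{loaded at height $h$} if
\[
N_h(\rho)>c_1h\qquad\text{and}\qquad\dist(\rho,\St)<Lh.
\]
We fix $L>2C_1$ so large that the density $\rho^h$ with subgraph $E_{\sigma_0}\cup(B_A\times[z_*,z_*+h))$ is loaded at height $h$ for all small $h$. By \eqref{eq:L2}, a loaded density satisfies $c_1h<\ee_0$.

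Suppose that $\rho_t$ is loaded at height $h$, and let $T=\kappa h^{1-\gamma}$. If the constant $\kappa$ is small, \eqref{eq:L2} and \eqref{eq:L4} give
\begin{equation}\label{eq:L5}
\dist(\rho_\tau,\St)\ge N_h(\rho_\tau)\ge c_1h/2\qquad\text{for }\tau\in[t,t+T].
\end{equation}
By Proposition \ref{prop:time}, there is $t'\in[t+T/2,t+T]$ at which $\rho_{t'}$ is regular and
\[
\Per(\rho_{t'})\le Ch\big(h^{\gamma-1}\log(2+1/h)\big)^{1/2}=o(h).
\]
Let $h'=g(\rho_{t'})$. If $\ee_0$ is small, \eqref{eq:L1} and \eqref{eq:L5} give $h'\ge c_1h/(4C_1)$, and hence $\Per(\rho_{t'})=o(h')$. By \eqref{eq:L1} and \eqref{eq:L3}, $\rho_{t'}$ is loaded at height $h'$.

Now fix a small $h_0$. Let $\mathcal O$ be the set of densities within $\ee_0$ of $\sigma_0$ that are loaded at height $h_0$. It is open and contains $\rho^{h_0}$. For $\rho_0\in\mathcal O$, we obtain times $0=t_0<t_1<\dots$ and heights $h_i\le C\ee_0$ such that
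\[
t_{i+1}-t_i\asymp h_i^{1-\gamma},\qquad h_{i+1}\ge ch_i,\qquad\dist(\rho_t,\St)\ge ch_i\ \text{ on }[t_i,t_{i+1}].
\]
In particular, $t_i\to\infty$. For $i\ge1$ and $t\in[t_i,t_{i+1}]$, we conclude that
\[
\|\rho_t-\rho_\infty\|\ge\dist(\rho_t,\St)\ge ch_{i-1}\ge c(t_i-t_{i-1})^{-\frac1{\gamma-1}}\ge ct^{-\frac1{\gamma-1}}.
\]
On $[0,t_1]$, the error is at least $ch_0$. \qed

\section{Proof of the corollaries}\label{sec:cor}

\begin{proof}[Proof of Corollary \ref{cor:dichotomy}]
For $z\in\R$, let $\widehat\rho_z$ be the steady state with subgraph $\Sigma\cap\{(x,z'):z'<z\}$. These densities increase with $z$ and realise every mass.

Suppose that there are no spill points. By Lemma \ref{lem:tubes}, each tube has at most one component attached at each end. Since $\Sigma$ is connected, the tubes form a single vertical chain. By Lemma \ref{lem:steady}, the $\widehat\rho_z$ are then the only steady states, which gives ii). Theorem \ref{thm:limit} gives iii).

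If there is a spill point, the state $\sigma_0$ of Section \ref{sec:lower} is not of the form $\widehat\rho_z$, so ii) fails. Theorem \ref{thm:sharp} shows that iii) fails.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:PME}]
Choose $\alpha$, $\mob$ and $U$ satisfying \ref{H1} and \ref{H2}, with $m_0=m$ and $m_1=2$, such that
\[
\mob(s)=s\ \text{ and }\ U(s)=\frac{s^m}{m-1}\ \text{ on }[0,M],\qquad P>\osc V+U'(M)+1.
\]
Then \ref{H4} holds, and $\rho$ solves \eqref{P} with $\xi<\min Z_1-1$. On a grid of mesh less than $1$, the gaps at all roof spill points vanish. No pond of $\rho_\infty$ touches a roof spill point.

For $z\le\max V$ we have $\Sigma_z=\{V<z\}$. Each component of this set contains a local minimum, and components merge only at floor spill points. Hence floor spill points exist if and only if $V$ has at least two local minima. They are interior, because $\partial_\nu V>0$ forces $n_-\ge2$ at boundary critical points. Their exponent is $\gamma=d/2+1/(m-1)$, and $1/(\gamma-1)=\theta$. The upper bounds follow from \eqref{eq:halving} and Theorem \ref{thm:limit}\,i).

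For the lower bound, take the datum $\rho^{h_0}$ of Section \ref{sec:lower}. It satisfies $\xi\le\max V+1$. This bound is preserved in time, by \eqref{eq:entropy} with $\phi=(z-\max V-1)_+^2$. If $U'(M)\ge\osc V+1$, the corresponding solution of \eqref{P} stays below $M$ and solves the porous medium equation. Theorem \ref{thm:sharp} applies to it.
\end{proof}

\begin{thebibliography}{99}
\bibitem{Al} Y. Alamri, Aggregation-confinement-diffusion evolutions with saturation: regularity and long-time asymptotics, arXiv:2501.18571.
\bibitem{AL} H. W. Alt and S. Luckhaus, Quasilinear elliptic-parabolic differential equations, \emph{Math. Z.} 183 (1983), 311--341.
\bibitem{ACM} A. Arnold, J. A. Carrillo and D. Matthes, Nonlinear diffusion equations: full characterization of entropies, arXiv:2608.07129.
\bibitem{AP} E. Audusse and B. Perthame, Uniqueness for scalar conservation laws with discontinuous flux via adapted entropies, \emph{Proc. Roy. Soc. Edinburgh Sect. A} 135 (2005), 253--265.
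\bibitem{BCH} R. Bailo, J. A. Carrillo and J. Hu, Bound-preserving finite-volume schemes for systems of continuity equations with saturation, \emph{SIAM J. Appl. Math.} 83 (2023), 1315--1339.
\bibitem{BH} M. Bertsch and D. Hilhorst, A density dependent diffusion equation in population dynamics: stabilization to equilibrium, \emph{SIAM J. Math. Anal.} 17 (1986), 863--883.
\bibitem{BS} H. P. Boas and E. J. Straube, Integral inequalities of Hardy and Poincar\'e type, \emph{Proc. Amer. Math. Soc.} 103 (1988), 172--176.
\bibitem{BEGK} A. Bovier, M. Eckhoff, V. Gayrard and M. Klein, Metastability in reversible diffusion processes I, \emph{J. Eur. Math. Soc.} 6 (2004), 399--424.
\bibitem{CFG} J. A. Carrillo, A. Fern\'andez-Jim\'enez and D. G\'omez-Castro, Drift-diffusion equations with saturation, arXiv:2410.10040.
\bibitem{CJMTU} J. A. Carrillo, A. J\"ungel, P. A. Markowich, G. Toscani and A. Unterreiter, Entropy dissipation methods for degenerate parabolic problems and generalized Sobolev inequalities, \emph{Monatsh. Math.} 133 (2001), 1--82.
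\bibitem{CLSS} J. A. Carrillo, S. Lisini, G. Savar\'e and D. Slep\v cev, Nonlinear mobility continuity equations and generalized displacement convexity, \emph{J. Funct. Anal.} 258 (2010), 1273--1309.
\bibitem{CT} J. A. Carrillo and G. Toscani, Asymptotic $L^1$-decay of solutions of the porous medium equation to self-similarity, \emph{Indiana Univ. Math. J.} 49 (2000), 113--142.
\bibitem{CP} G.-Q. Chen and B. Perthame, Well-posedness for non-isotropic degenerate parabolic-hyperbolic equations, \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 20 (2003), 645--668.
\bibitem{FJ} A. Fern\'andez-Jim\'enez, Drift-diffusion equations with saturation on $\R^d$, arXiv:2610.40294.
\bibitem{FW} M. I. Freidlin and A. D. Wentzell, Diffusion processes on graphs and the averaging principle, \emph{Ann. Probab.} 21 (1993), 2215--2245.
\bibitem{KL} I. C. Kim and H. K. Lei, Degenerate diffusion with a drift potential: a viscosity solutions approach, \emph{Discrete Contin. Dyn. Syst.} 27 (2010), 767--786.
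\bibitem{LAB} E. K. Lenzi, C. Anteneodo and L. Borland, Escape time in anomalous diffusive media, \emph{Phys. Rev. E} 63 (2001), 051109.
\bibitem{Ma} V. Maz'ya, \emph{Sobolev Spaces}, 2nd ed., Springer, 2011.
\bibitem{Otto} F. Otto, The geometry of dissipative evolution equations: the porous medium equation, \emph{Comm. Partial Differential Equations} 26 (2001), 101--174.
\bibitem{PH} K. J. Painter and T. Hillen, Volume-filling and quorum-sensing in models for chemosensitive movement, \emph{Canad. Appl. Math. Quart.} 10 (2002), 501--543.
\end{thebibliography}

\end{document}
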